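\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

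\title[Non-rigid families of hypersurfaces]{On the length of the Griffiths--Yukawa coupling of non-rigid families of hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A family of canonically polarized or Calabi--Yau $n$-folds is known to be rigid if its Griffiths--Yukawa coupling has length $n$. For hypersurfaces of every degree $d\geq 3$ and every dimension $n$ we determine exactly which lengths force rigidity. More generally, we show that a family over a product, with lengths $a,b\geq 1$ along the two factors, exists if and only if $\lceil ad/(d-2)\rceil+\lceil bd/(d-2)\rceil\leq n+2$. For Calabi--Yau hypersurfaces of dimension $n\geq 3$ it follows that length $n-1$ already implies rigidity. The proof combines the tensor product decomposition of variations of Hodge structure with second order operators on the Jacobian ring. In the critical range these produce a splitting of the variables into two groups.
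\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Arakelov \cite{A}, a non-isotrivial family of smooth curves of genus at least two cannot be deformed while its base is kept fixed. This is false in higher dimension, as Faltings \cite{F} showed for abelian varieties and Viehweg and Zuo \cite{VZ2} showed for hypersurfaces. One would therefore like to decide rigidity from the Kodaira--Spencer map, and the standard invariant for this purpose is the length of the Griffiths--Yukawa coupling. In this paper we find the optimal criterion of this kind for hypersurfaces.

We work over $\C$ and fix $d\geq 3$ and $n\geq 1$. A \emph{family of hypersurfaces} $f:\sX\to B$ is a smooth relative hypersurface of degree $d$ in an \'etale locally trivial $\P^{n+1}$-bundle. All base spaces are smooth, connected and quasi-projective. At a point $s\in B$ the Kodaira--Spencer map takes values in the degree $d$ part $R_d$ of the Jacobian ring $R$ of the fibre. The \emph{length} $\varsigma(f)$ is the largest $k$ such that the induced map
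$$
\Sym^k(T_{B,s})\longrightarrow R_{kd}
$$
is non-zero for some $s$. For $d\geq n+2$ the length of the Griffiths--Yukawa coupling on $H^{n,0}$ is $\min(\varsigma(f),n)$, see \S\ref{sec:jac}. A family over a product $B\times T$ has a length along each factor. We call $f$ \emph{rigid} if every family over a product $B\times T$ which restricts to $f$ on some $B\times\{t_0\}$ has length $0$ along $T$, that is, has constant moduli in the direction of $T$.

\begin{theorem}\label{main}
Let $a,b\geq 1$. There is a family of hypersurfaces of degree $d$ and dimension $n$ over a product $B\times T$, of length $a$ along $B$ and of length $b$ along $T$, if and only if
\begin{equation}\label{ineq}
\left\lceil\frac{ad}{d-2}\right\rceil+\left\lceil\frac{bd}{d-2}\right\rceil\ \leq\ n+2 .
\end{equation}
\end{theorem}

The two summands in \eqref{ineq} are the numbers of variables needed for forms of degree $d$ to reach the lengths $a$ and $b$. So the theorem says that every pair of lengths which occurs at all occurs for a Sebastiani--Thom sum $g_s(y)+h_t(z)$ in disjoint sets of variables. No assumption is made on the degenerate fibres. The case $b=1$ gives the rigidity criterion.

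\begin{theorem}\label{rigid}
Let $d\geq 4$. Every family of hypersurfaces with
$$
\varsigma(f)\ >\ \frac{n(d-2)}{d}
$$
is rigid, and every positive integer $a\leq n(d-2)/d$ is the length of a non-rigid family. For $d=3$ the same holds with the bound $(n-1)/3$.
\end{theorem}

For $d\geq n+2$ it was known that length $n$ implies rigidity. This is a case of the criterion of Viehweg and Zuo \cite{VZ1}, Kov\'acs \cite{Ko}, and Liu, Todorov, Yau and Zuo \cite{LTYZ}. The closest earlier work is \cite{VZ2}. There Viehweg and Zuo compute the lengths of the families of iterated $d$-fold cyclic covers and show that the twice iterated covers deform. They also show that the family of all simple cyclic covers is rigid, although for small $d$ its length is less than $n$. Their non-rigid examples reach the length $n-1$ only for $d\geq 2n$. To our knowledge it has remained open whether a non-rigid family of length $n-1$ exists for $n+2\leq d<2n$. By Theorem \ref{rigid} it does not. The theorem also covers all Fano degrees. Rigidity criteria of a different kind, which assume the existence of particular singular fibres, were given by Zhang \cite{Z} and recently by Sun, Yu and Zuo \cite{SYZ}.

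The range $n+2\leq d<2n$ contains all Calabi--Yau hypersurfaces of dimension at least three. For them we obtain the following.

\begin{corollary}\label{CY}
Let $d=n+2$ and $n\geq 3$.
\begin{itemize}
\item[(i)] Every family of length at least $n-1$ is rigid. In particular, a family over a curve is rigid if some local monodromy on $H^n$ has a Jordan block of size at least $n$.
\item[(ii)] Suppose that a family over $B\times T$ has positive length along both factors, and that its Yukawa coupling $\Sym^n(T_{B\times T})\to R_{nd}$ is non-zero at some point. Then $n$ is even and both lengths are $n/2$. The fibre over that point has an equation
$$
g(y_0,\dots,y_{n/2})+h(z_0,\dots,z_{n/2})+r(y,z),\qquad r\in (y)^2(z)^2 .
$$
\end{itemize}
\end{corollary}

Thus along a non-rigid family of quintic threefolds the square of the Higgs field vanishes, and the Yukawa cubic vanishes on every non-trivial product in the moduli space of quintics.

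The proof starts from the tensor product decomposition of variations of Hodge structure over $B\times T$, as in \cite{VZ2}. The Higgs fields alone give $(a+b)d\leq (n+2)(d-2)$, which is \eqref{ineq} without the ceilings. The difficulty is to show that each factor uses a whole number of variables. For this we take the next term of the Gauss--Manin connection. It gives operators $\Gamma_{ij}$ of degree $2-d$ on $R$, indexed by pairs of variables. Over a product each $\Gamma_{ij}$ is a sum of two operators, one for each factor. In the range where the ceilings matter, this decomposition yields two complementary projectors on $\C^{n+2}$, whose ranks are the required numbers of variables.

We do not prove that every family over a product is a Sebastiani--Thom sum. Nor do we prove the analogue of \eqref{ineq} for three or more factors.

\section{Families of Hypersurfaces}

\subsection{Jacobian rings}\label{sec:jac}
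Put $N=n+2$ and $S=\C[x_1,\dots,x_N]$, and write $\partial_k=\partial/\partial x_k$. For a non-singular form $F\in S_d$ let
$$
F_k=\partial_kF,\qquad J=(F_1,\dots,F_N),\qquad R=S/J,\qquad \sigma=N(d-2).
$$
We use the same letter for a polynomial and for its class in a quotient of $S$. By Macaulay's theorem $R_\sigma$ is one-dimensional and $R_m=0$ for $m>\sigma$. Moreover, if $\lambda:R\to\C$ is non-zero on $R_\sigma$ and zero in all other degrees, then
$$
\langle p,q\rangle=\lambda(pq)
$$
is a non-degenerate symmetric form on $R$.

A family is locally given by a form $F$ depending on parameters. The Kodaira--Spencer class of a tangent vector $\tau$ is the class of $\tau(F)$ in $R_d$. By Griffiths' theorem $H^{n-k,k}_{\rm prim}\cong R_{(k+1)d-N}$, and up to non-zero constants the Higgs field is multiplication by the Kodaira--Spencer class. See \cite{G} and \cite[Ch.~6]{V} for these facts.

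If $d\geq N$ and $k\leq n$, then $(k+1)d-N\leq\sigma$, so a non-zero element of $R_{kd}$ acts non-trivially on $H^{n,0}=R_{d-N}$. This gives the comparison of the two notions of length stated in the introduction.

Since $k$-th powers span a $k$-th symmetric power, $\varsigma(f)$ is the largest $k$ such that $u^k\neq 0$ for the Kodaira--Spencer class $u$ of some tangent vector. The points at which such a vector exists form a Zariski open set.

\subsection{Sebastiani--Thom sums}
The following examples are of the type introduced in \cite{VZ2}.

\begin{proposition}\label{examples}
If $a,b\geq 1$ satisfy \eqref{ineq}, then there is a family over a product of two curves with lengths $a$ and $b$. Its restriction to each $B\times\{t\}$ has length $a$.
\end{proposition}

\begin{proof}
Let $N'=\lceil ad/(d-2)\rceil$. Then $ad\leq N'(d-2)<(a+1)d$. Choose a non-singular form $g_0$ of degree $d$ in variables $y_1,\dots,y_{N'}$. Its Jacobian ring is non-zero in degree $ad$, and this part is spanned by $a$-th powers. So there is a form $u$ of degree $d$ with $u^a\neq 0$ in that ring. Put $g_s=g_0+su$, and let $B\subset\C$ be the set where $g_s$ is non-singular. For degree reasons $u^{a+1}=0$ in the Jacobian ring of every $g_s$ with $s\in B$.

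In the same way construct $h_t$, $t\in T$, in $N''=\lceil bd/(d-2)\rceil$ variables $z_j$. The form
$$
g_s(y)+h_t(z)+w_1^d+\dots+w_{N-N'-N''}^d
$$
is non-singular on $B\times T$. Its Jacobian ring is the tensor product of those of the summands, so the lengths are $a$ and $b$.
\end{proof}

\subsection{The cyclic cover}
The cohomology of a hypersurface sees only the degrees of $R$ which are congruent to $-N$ modulo $d$. The other degrees occur in the cyclic cover $F+w^d=0$. We need this cover over the whole base.

\begin{lemma}\label{cover}
Consider a family over a product $B\times T$ of affine curves. After a finite \'etale cover of $B$, the family is defined by a section $F$ of $\Sym^d\sE$ for a vector bundle $\sE$ of rank $N$. Hence $F+w^d\in H^0(\Sym^d(\sE\oplus\sO))$ defines a family of cyclic covers.
\end{lemma}

\begin{proof}
Over a point of the base consider the pairs consisting of a projective coordinate system and an equation of the fibre in these coordinates. They form a principal bundle under $\GL_N/\mu_d$. A lift of it to a $\GL_N$-bundle gives $\sE$ and $F$. The obstruction to lifting lies in
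$$
H^2(B\times T,\mu_d)=H^1(B,\Z/d)\otimes H^1(T,\mu_d).
$$
It vanishes after pull-back to the cover of $B$ with group $H_1(B,\Z/d)$.
\end{proof}

\section{Variations of Hodge Structure over a Product}

In this section $B$ and $T$ are affine curves and the family is as in Lemma \ref{cover}. We write $\C$-PVHS for a polarizable complex variation of Hodge structure.

\subsection{The Gauss--Manin connection}
Let $\V$ be the direct sum of the primitive middle cohomologies of the family and of its cyclic cover. We recall the description of $\V$ due to Dwork, Katz \cite{Ka} and Griffiths \cite{G}. Trivialize $\sE$ locally and put
$$
\sH=(S\otimes\sO)\Big/\sum_k(\partial_k-F_k)(S\otimes\sO),\qquad
\nabla_\tau[p]=[\tau(p)-\tau(F)p].
$$
This module is filtered by the degree of polynomials, with associated graded module $R$. It is the direct sum of flat subbundles $\sH^{(c)}$, $c\in\Z/d$, spanned by the polynomials of degree congruent to $c$.

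Let $\Omega$ be the standard generator of $K_{\P^{n+1}}(N)$. The map
$$
[p]\longmapsto (k-1)!\ \mathrm{Res}\,\frac{p\,\Omega}{F^k},\qquad \deg p=kd-N,
$$
identifies $\sH^{(-N)}$ with the primitive cohomology of the family. It takes $\nabla$ to the Gauss--Manin connection and the degree filtration to the Hodge filtration. Now apply this to $F+w^d$ and the polynomials $pw^j$ with $0\leq j\leq d-2$. It identifies the remaining $\sH^{(c)}$ with the eigenspaces of the covering group. So $\sH=\V\otimes\sO$, and each $\sH^{(c)}$ comes from a $\C$-PVHS on $B\times T$ whose Hodge filtration is the degree filtration.

\subsection{The tensor product decomposition}

\begin{proposition}[{Deligne \cite{D}, Viehweg--Zuo \cite[\S3]{VZ2}}]\label{tensor}
Each of the variations $\sH^{(c)}$ is a direct sum of exterior tensor products $\V_\alpha\boxtimes\W_\alpha$, where $\V_\alpha$ is a $\C$-PVHS on $B$ and $\W_\alpha$ is a $\C$-PVHS on $T$.
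\end{proposition}

\begin{proof}
We recall the argument. Let $\V'$ be one of these variations. By \cite[1.12, 1.13]{D} its restriction to $B\times\{t_0\}$ is semisimple, and the distinct irreducible constituents $\V_\alpha$ carry structures of $\C$-PVHS. The spaces $\Hom(\V_\alpha,\V'|_{B\times\{t\}})$ of flat homomorphisms form a local system $\W_\alpha$ on $T$. By the theorem of the fixed part, the Hodge components of a flat homomorphism are flat. Hence $\W_\alpha$ is a sub-variation of $\Hom(\V_{\alpha,s_0},\V'|_{\{s_0\}\times T})$, and the evaluation isomorphism $\bigoplus\V_\alpha\boxtimes\W_\alpha\to\V'$ respects the Hodge decompositions.
\end{proof}

\subsection{Consequences for the Jacobian ring}
For an $S$-module $Z$, a linear map $\Phi:S\to Z$ and $q\in S$, we define $[\Phi,q]:S\to Z$ by
$$
[\Phi,q](p)=\Phi(qp)-q\,\Phi(p).
$$
The same notation is used for maps defined on a quotient ring of $S$. The operations $[\,\cdot\,,q]$ commute with each other. The next proposition contains all the Hodge theory needed for Theorem \ref{main}.

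\begin{proposition}\label{input}
Let $s,t$ be local coordinates at a point of $B\times T$. Let $F$ be the equation of the fibre over this point, and put $u=\partial F/\partial s$ and $v=\partial F/\partial t$.
\begin{itemize}
\item[(A)] There is a decomposition $R=\bigoplus_\alpha A_\alpha\otimes B_\alpha$ into tensor products of graded vector spaces, in which multiplication by $u$ has the form $\bigoplus u_\alpha\otimes 1$ and multiplication by $v$ has the form $\bigoplus 1\otimes v_\alpha$.
\item[(B)] There is a linear map $L:S\to R$ of degree $-d$ such that $L(pF_k)=\partial_kp$ for all $p$ and $k$, and such that $[[L,u],v]$ is $S$-linear.
\end{itemize}
\end{proposition}

\begin{proof}
Part (A) follows from Proposition \ref{tensor} by passing to the associated graded spaces.

For (B) we work in a neighbourhood of the point. Choose holomorphic frames of the $\V_\alpha$ and the $\W_\alpha$ adapted to the Hodge filtrations. Their tensor products give a trivialization $\sH=E\otimes\sO$, where $E=\bigoplus E_m$ is a graded vector space and the grading splits the degree filtration. In this trivialization
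$$
\nabla_{\partial/\partial s}=\frac{\partial}{\partial s}-U+M_0+M_{-1}+\cdots,\qquad
\nabla_{\partial/\partial t}=\frac{\partial}{\partial t}-V+\cdots .
$$
Here $U$ and $V$ have degree $d$ and $M_k$ has degree $kd$. The matrix $V$ depends only on $t$ and acts on the second tensor factors, while $M_0$ acts on the first ones. Therefore
\begin{equation}\label{commute}
\frac{\partial V}{\partial s}=0,\qquad M_0V=VM_0 .
\end{equation}

For $p\in S_m$ write
$$
[p]=\pi(p)+L(p)+\cdots,\qquad \pi(p)\in E_m,\quad L(p)\in E_{m-d},
$$
where the dots stand for terms of lower degree. The linear maps $\pi$ and $L$ depend holomorphically on $(s,t)$, and at each point $\pi$ identifies $R$ with $E$. The relation $[pF_k]=[\partial_kp]$ gives $L(pF_k)=\pi(\partial_kp)$.

For $p$ with constant coefficients we have $\nabla_{\partial/\partial s}[p]=-[up]$. Put $\dot\pi=\partial\pi/\partial s$. The components of degree $m+d$ and $m$ of this equation are
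$$
U\pi(p)=\pi(up),\qquad \dot\pi(p)+M_0\pi(p)-UL(p)=-L(up).
$$
So $U$ is multiplication by $u$, and $[L,u]=-\dot\pi-M_0\pi$. In the same way $V\pi(p)=\pi(vp)$. Differentiating the last equation with respect to $s$ and using \eqref{commute}, we get
$$
V\dot\pi(p)=\dot\pi(vp)+\pi\Big(\frac{\partial v}{\partial s}\,p\Big).
$$
Also $[M_0\pi,v]=0$ by \eqref{commute}. Hence $[[L,u],v](p)=\pi\big(\frac{\partial v}{\partial s}\,p\big)$, which is $S$-linear.
\end{proof}

\section{Second Order Operators on the Jacobian Ring}

In this section and the next we fix one non-singular form $F$. The arguments are purely algebraic.

\subsection{Divided differences}
Write $S\otimes S=\C[x,x']$. This ring acts on $\Hom_\C(S,Z)$ and on $\End_\C(R)$ by
$$
\big(p(x)q(x')\cdot\Phi\big)(r)=p\,\Phi(qr).
$$
Thus $[\Phi,q]=(q(x')-q(x))\cdot\Phi$. Put $\varepsilon_i=x_i'-x_i$. By Taylor's formula there are homogeneous polynomials $h_{ki}$ and $c_{ij}$ of degree $d-2$ in $\C[x,x']$ with
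\begin{gather}
F_k(x')-F_k(x)=\sum_i h_{ki}\,\varepsilon_i,\label{h}\\
F(x')-F(x)-\frac12\sum_j\big(F_j(x)+F_j(x')\big)\varepsilon_j=\frac1d\sum_{i,j}c_{ij}\,\varepsilon_i\varepsilon_j .\label{c}
\end{gather}
Both left hand sides change sign when $x$ and $x'$ are exchanged. So we may and do choose the $h_{ki}$ invariant and the $c_{ij}$ anti-invariant under this exchange.

Let $\Phi^*$ denote the adjoint of $\Phi\in\End_\C(R)$ with respect to $\langle\ ,\ \rangle$. It has the same degree as $\Phi$. Multiplication operators are self-adjoint, so
\begin{equation}\label{adjoint}
[\Phi,q]^*=-[\Phi^*,q],\qquad (h_{ki}\cdot\Phi)^*=h_{ki}\cdot\Phi^*,\qquad (c_{ij}\cdot\Phi)^*=-c_{ij}\cdot\Phi^* .
\end{equation}

\subsection{Symmetric systems}

\begin{definition}
Let $J\subset\fa\subset\fc\subsetneq S$ be homogeneous ideals. A \emph{symmetric system} from $S/\fa$ to $S/\fc$ is a collection of linear maps $m_{ij}:S/\fa\to S/\fc$ of degree $2-d$, for $1\leq i,j\leq N$, such that
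$$
m_{ij}=m_{ji},\qquad [m_{ij},x_k]=[m_{ik},x_j].
$$
\end{definition}

For a row vector $\xi\in\C^N$ and an $N\times N$ matrix $P$ we put
$$
\partial_\xi=\sum_k\xi_k\partial_k,\qquad D_P=\sum_{k,j}P_{kj}\,x_k\partial_j .
$$
We write $\pr$ for the projection to $S/\fc$.

\begin{lemma}\label{key}
For every symmetric system $(m_{ij})$ there is a complex $N\times N$ matrix $P$ with the following properties.
\begin{itemize}
\item[(a)] $\sum_i h_{ki}\cdot m_{ij}=P_{kj}\,\pr$ for all $k,j$.
\item[(b)] If $q\in\fa$ is homogeneous of degree at most $d-2$, then $\partial_{\xi P}\,q\in\fc$ for all $\xi$.
\item[(c)] For all $p\in S$ one has in $S/\fc$
$$
\Big(\sum_{i,j}c_{ij}\cdot m_{ij}\Big)(p)=D_P(p)-\tfrac12(d-2)\tr(P)\,p .
$$
\item[(d)] If $\partial_\xi F$ lies in the ideal generated by the elements of $\fa$ of degree at most $d-2$, then $\xi P=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $Z=S/\fc$. Suppose first that $m_1,\dots,m_N:S\to Z$ are linear maps of the same degree with $[m_i,x_k]=[m_k,x_i]$. Then there is a homogeneous $\Phi$ with $[\Phi,x_i]=m_i$ for all $i$. Indeed, define $\Phi$ on monomials by
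$$
\Phi(1)=0,\qquad \Phi(x_ip)=x_i\Phi(p)+m_i(p).
$$
The hypothesis says exactly that the two resulting expressions for $\Phi(x_ix_kp)$ agree.

Regard the $m_{ij}$ as maps on $S$. For each $j$ the preceding remark gives $\Lambda_j:S\to Z$ of degree $1-d$ with $[\Lambda_j,x_i]=m_{ij}$. Since $m_{ij}=m_{ji}$, it applies once more and gives $\Lambda:S\to Z$ of degree $-d$ with $[\Lambda,x_j]=\Lambda_j$.

The $m_{ij}$ vanish on $\fa$, so each $\Lambda_j$ is $S$-linear on $\fa$. By induction on the degree of $p$ we get
\begin{equation}\label{leibniz}
\Lambda(pr)=p\,\Lambda(r)+\sum_j(\partial_jp)\,\Lambda_j(r)\qquad (p\in S,\ r\in\fa).
\end{equation}
Define
$$
P_{kj}=\Lambda_j(F_k)\in Z_0=\C .
$$
For degree reasons $\Lambda(F_k)=0$. So \eqref{leibniz} with $r=F_k$ reads
\begin{equation}\label{div}
\Lambda(pF_k)=\sum_jP_{kj}\,\partial_jp .
\end{equation}

(a) By \eqref{h} the left hand side is $[\Lambda_j,F_k]$. As $F_k$ is zero in $Z$, its value on $p$ is $\Lambda_j(pF_k)=P_{kj}\,p$.

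(b) For degree reasons $\Lambda(q)=\Lambda_j(q)=0$. Hence \eqref{leibniz} with $r=q$ gives $\Lambda(qF_k)=0$. Comparing with \eqref{div} we find $\sum_jP_{kj}\partial_jq=0$ in $Z$ for every $k$.

(c) We have $m_{ij}=\varepsilon_i\varepsilon_j\cdot\Lambda$, and $F$ and the $F_j$ are zero in $Z$. By \eqref{c} the left hand side is therefore
$$
d\,\Lambda(Fp)-\frac d2\sum_j\Lambda_j(F_jp).
$$
The second term is $-\frac d2\tr(P)\,p$. By Euler's formula and \eqref{div}, the first one is
$$
\sum_k\Lambda(x_kpF_k)=\tr(P)\,p+D_P(p).
$$

(d) The map $\Lambda_j$ is $S$-linear on $\fa$ and vanishes in degrees at most $d-2$. Hence $(\xi P)_j=\Lambda_j(\partial_\xi F)=0$.
\end{proof}

By (a) the matrix $P$ is unique. We call it the \emph{matrix of the system}.

\subsection{The system attached to a product}

\begin{proposition}\label{system}
Suppose that $u,v\in S_d$ satisfy {\rm(A)} and {\rm(B)}. Then there is a symmetric system $(\Gamma_{ij})$ from $R$ to $R$ whose matrix is the identity, together with decompositions
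$$
\Gamma_{ij}=\Gamma'_{ij}+\Gamma''_{ij},\qquad [\Gamma'_{ij},v]=0,\qquad [\Gamma''_{ij},u]=0 .
$$
The operators $\Gamma'_{ij}$ and $\Gamma''_{ij}$ are self-adjoint, of degree $2-d$, and symmetric in $i$ and $j$.
\end{proposition}

\begin{proof}
Put $\Gamma^0_{ij}=[[L,x_i],x_j]$. By (B) we have $[L,x_i](pF_k)=\delta_{ik}\,p$, so $[L,x_i]$ is $S$-linear on $J$. Hence $\Gamma^0_{ij}$ vanishes on $J$ and defines an endomorphism of $R$. Since the bracket operations commute, $(\Gamma^0_{ij})$ is a symmetric system, and
$$
\sum_ih_{ki}\cdot\Gamma^0_{ij}=[[L,x_j],F_k]=\delta_{jk}\,\mathrm{id},\qquad
[[\Gamma^0_{ij},u],v]=\varepsilon_i\varepsilon_j\cdot[[L,u],v]=0 .
$$
By \eqref{adjoint} the adjoints of the $\Gamma^0_{ij}$ also form a symmetric system with identity matrix, and they are also killed by $[[\,\cdot\,,u],v]$. The same is then true for the self-adjoint operators
$$
\Gamma_{ij}=\tfrac12\big(\Gamma^0_{ij}+(\Gamma^0_{ij})^*\big).
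$$

By (A) we have
$$
\End_\C(R)=\bigoplus_{\alpha,\beta}\Hom(A_\alpha,A_\beta)\otimes\Hom(B_\alpha,B_\beta).
$$
On each summand $[\,\cdot\,,u]$ acts through the first factor and $[\,\cdot\,,v]$ through the second. For linear maps $\phi$ and $\psi$ one has
\begin{equation}\label{kernel}
\ker(\phi\otimes\psi)=\ker(\phi\otimes1)+\ker(1\otimes\psi).
\end{equation}
So each $\Gamma_{ij}$ is the sum of an operator commuting with $v$ and an operator commuting with $u$. We choose the same decomposition for $(i,j)$ and $(j,i)$. Taking the components of degree $2-d$ and then the self-adjoint parts preserves the commutation relations, and gives $\Gamma'_{ij}$ and $\Gamma''_{ij}$.
\end{proof}

\begin{remark}
The operators $x_i+\epsilon\,\Gamma_{ij}$ describe multiplication in the Jacobian ring of $F-\epsilon x_j$ to first order in $\epsilon$. Such derivatives of the multiplication, taken with respect to a splitting of the Hodge filtration, are familiar from K.~Saito's theory of primitive forms \cite{Sa}. We do not use any result of that theory.
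\end{remark}

\section{Splitting the Variables}\label{sec:split}

Let $u,v\in S_d$ be non-zero in $R$ and satisfy (A) and (B). Let $a$ and $b$ be the largest integers with $u^a\neq0$ and $v^b\neq0$ in $R$. Put
$$
\rho=\sigma-(a+b)d,\qquad \fa'=(J:v^b),\qquad \fa''=(J:u^a),\qquad \fc=(J:u^av^b),
$$
and let $Z=S/\fc$.

\begin{lemma}\label{quotient}
We have $\rho\geq0$ and $\fc=\fa'+\fa''$. Moreover $Z_\rho\neq0$, and $Z_m=0$ for $m>\rho$.
\end{lemma}

\begin{proof}
The lowest graded piece $R_0$ is one-dimensional. So in (A) the element $1\in R$ is a pure tensor $e\otimes e'$ in a single summand. Hence $u^av^b=u_\alpha^ae\otimes v_\alpha^be'\neq0$. The statements on $\rho$ and $Z$ now follow from Macaulay's theorem. The equality $\fc=\fa'+\fa''$ follows from (A) and \eqref{kernel}.
\end{proof}

In general $(\Gamma'_{ij})$ and $(\Gamma''_{ij})$ need not be symmetric systems. For small $\rho$ they become symmetric systems after projection to $Z$.

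\begin{proposition}\label{projectors}
Assume $\rho\leq d-4$. Then the maps $\pr\circ\Gamma'_{ij}$ form a symmetric system from $S/\fa'$ to $Z$, and the maps $\pr\circ\Gamma''_{ij}$ form a symmetric system from $S/\fa''$ to $Z$. Their matrices $P'$ and $P''$ satisfy
$$
P'+P''=1,\qquad P'P''=0 .
$$
\end{proposition}

\begin{proof}
The operator $\Gamma'_{ij}$ commutes with $v$, so it preserves $\fa'/J\subset\fc/J$. Thus $\pr\circ\Gamma'_{ij}$ factors through $S/\fa'$. Likewise $\pr\circ\Gamma''_{ij}$ factors through $S/\fa''$. Since $(\Gamma_{ij})$ is a symmetric system, we can put
$$
\Theta=[\Gamma'_{ij},x_k]-[\Gamma'_{ik},x_j]=[\Gamma''_{ik},x_j]-[\Gamma''_{ij},x_k].
$$
The first expression commutes with $v$ and the second with $u$. Therefore $\Theta$ preserves the annihilator $\fc/J$ of $u^av^b$ and induces an endomorphism of $Z$. This endomorphism has degree $3-d<-\rho$, so it is zero. Hence $\pr\circ\Theta=0$, and both systems are symmetric.

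The equality $P'+P''=1$ follows from Lemma \ref{key}(a), because the matrix of $(\Gamma_{ij})$ is the identity. In particular $P'$ and $P''$ commute. Let $\xi\in\C^N$ and put
$$
\eta=(\xi P'')P'=(\xi P')P''.
$$
As $\rho+1\leq d-2$, Lemma \ref{key}(b) shows that $\partial_\eta$ maps both $\fa'_{\rho+1}$ and $\fa''_{\rho+1}$ into $\fc_\rho$. By Lemma \ref{quotient} these two spaces together span $S_{\rho+1}$. So
$$
\partial_\eta(S_{\rho+1})\subset\fc_\rho\neq S_\rho .
$$
A non-zero constant vector field maps $S_{\rho+1}$ onto $S_\rho$. Hence $\eta=0$, which proves $P'P''=0$.
\end{proof}

So $P'$ and $P''$ are complementary projectors. Let $N'$ and $N''$ be their ranks, which are also their traces. Then $N'+N''=N$.

\begin{proposition}\label{count}
Assume $\rho\leq d-4$. Then $ad\leq N'(d-2)$ and $bd\leq N''(d-2)$.
\end{proposition}

\begin{proof}
Consider the endomorphisms
$$
G'=\sum_{i,j}c_{ij}\cdot\Gamma'_{ij},\qquad G''=\sum_{i,j}c_{ij}\cdot\Gamma''_{ij}
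$$
of $R$. They have degree $0$, and by \eqref{adjoint} they are skew-adjoint. The first commutes with $v$ and the second with $u$. Lemma \ref{key}(c), applied to $(\Gamma_{ij})$, shows that $G'+G''$ acts on $R_m$ as the scalar $m-\sigma/2$. Consequently
\begin{equation}\label{grading}
[G'',u]=0,\qquad [G'',v]=[G'+G'',v]=d\cdot v .
\end{equation}
Put $\kappa=\frac12N''(d-2)$. Lemma \ref{key}(c), applied to $(\pr\circ\Gamma''_{ij})$, gives
\begin{equation}\label{euler}
G''(p)\equiv D_{P''}(p)-\kappa\,p\pmod{\fc}.
\end{equation}
In particular $G''(1)=-\kappa$. By \eqref{grading} it follows that
$$
G''(u^av^b)=(bd-\kappa)\,u^av^b .
$$

The linear form $\varphi(p)=\langle u^av^b,p\rangle$ on $S_\rho$ is non-zero and vanishes on $\fc_\rho$. Since $G''$ is skew-adjoint, \eqref{euler} yields
$$
(bd-\kappa)\,\varphi(p)=-\langle u^av^b,G''(p)\rangle=-\varphi(D_{P''}(p))+\kappa\,\varphi(p).
$$
That is,
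$$
\varphi\circ D_{P''}=\big(N''(d-2)-bd\big)\,\varphi .
$$
The derivation $D_{P''}$ acts on $S_1$ as a projector, so its eigenvalues on $S_\rho$ are non-negative integers. Hence $N''(d-2)\geq bd$. The other inequality follows by exchanging the roles of $u$ and $v$.
\end{proof}

For $\rho=0$ the splitting is visible in the equation.

\begin{proposition}\label{equation}
Assume $\rho=0$ and $d\geq4$. Then $ad=N'(d-2)$ and $bd=N''(d-2)$. In suitable linear coordinates $y_1,\dots,y_{N'},z_1,\dots,z_{N''}$ one has
$$
F=g(y)+h(z)+r(y,z),\qquad r\in(y)^2(z)^2 .
$$
\end{proposition}

\begin{proof}
The two inequalities of Proposition \ref{count} add up to an equality, so both are equalities. Let $W'$ and $W''$ be the row spaces of $P'$ and $P''$, so that $\C^N=W'\oplus W''$. Choose the coordinates so that the $y_i$ vanish on $W''$ and the $z_j$ vanish on $W'$. By Lemma \ref{key}(b), $\fa''_1$ is contained in the span of the $y_i$ and $\fa'_1$ in the span of the $z_j$. Both inclusions are equalities, because $\fa'_1+\fa''_1=S_1$.

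The restrictions of the partial derivatives of $F$ to $\{y=0\}$ have no common zero except the origin. So their span contains a regular sequence of length $N''$, which defines a complete intersection $Q=\C[z]/(q_1,\dots,q_{N''})$ with socle in degree $N''(d-2)$. The ring $S/\fa''$ is a quotient of $Q$, and it is non-zero in degree $\sigma-ad=N''(d-2)$. Every non-zero ideal of $Q$ contains the socle, so $S/\fa''=Q$. Thus the restrictions span a space of dimension exactly $N''$, and
$$
K=\{\xi\in\C^N:\partial_\xi F\in(y)\}
$$
has dimension $N'$. By Lemma \ref{key}(d) we have $KP''=0$, hence $K=W'$. This says that $\partial F/\partial y_i\in(y)$ for all $i$, so no monomial of $F$ has degree exactly one in $y$. By symmetry the same holds for $z$.
\end{proof}

\section{Proof of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{main}]
The existence statement is Proposition \ref{examples}. Conversely, let a family over $B\times T$ with lengths $a,b\geq1$ be given. At a general point there are tangent vectors to $B$ and to $T$ whose Kodaira--Spencer classes $u$ and $v$ satisfy
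$$
u^a\neq0,\qquad u^{a+1}=0,\qquad v^b\neq0,\qquad v^{b+1}=0 .
$$
Replace $B$ and $T$ by smooth affine curves tangent to these vectors, and pass to the cover of Lemma \ref{cover}. By Proposition \ref{input} the results of \S\ref{sec:split} apply. In particular $\rho=N(d-2)-(a+b)d\geq0$. It suffices to find integers $N'$ and $N''$ with
$$
N'+N''=N,\qquad ad\leq N'(d-2),\qquad bd\leq N''(d-2).
$$

\noindent{\bf Case $\rho\leq d-4$.} These are given by Propositions \ref{projectors} and \ref{count}.

\noindent{\bf Case $\rho\geq d-3$.} Put $N'=\lceil ad/(d-2)\rceil$ and $N''=N-N'$. Then
$$
N'(d-2)\leq ad+d-3\leq ad+\rho=N(d-2)-bd,
$$
and so $bd\leq N''(d-2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Let $f$ be non-rigid with $\varsigma(f)\geq1$. Then $f$ extends to a family over some $B\times T$ with lengths $a\geq\varsigma(f)$ and $b\geq1$. Put $e=\lceil d/(d-2)\rceil$, so that $e=2$ for $d\geq4$ and $e=3$ for $d=3$. Theorem \ref{main} gives $\lceil ad/(d-2)\rceil\leq n+2-e$, which is equivalent to
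$$
a\leq\frac{(n+2-e)(d-2)}{d}.
$$
This is the asserted bound. Conversely, if $a\geq1$ satisfies it, then $(a,1)$ satisfies \eqref{ineq}. Restricting the family of Proposition \ref{examples} to some $B\times\{t_0\}$ gives a non-rigid family of length $a$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CY}]
(i) For $d=n+2$ and $n\geq3$ we have
$$
\frac{n(d-2)}{d}=n-2+\frac4{n+2}<n-1 .
$$
So the first assertion follows from Theorem \ref{rigid}.

For the second, make the local monodromy unipotent by a local base change, and let $\nu$ be its logarithm. Then $\nu^{n-1}\neq0$. By Schmid \cite{Sc}, $\nu$ is a morphism of type $(-1,-1)$ of the limit mixed Hodge structure. By strictness, $\nu^{n-1}$ remains non-zero on the graded space of the Hodge filtration. Up to a non-zero constant, the map induced by $\nu$ on this space is the residue of the logarithmic Higgs field. Hence the $(n-1)$-st power of the Higgs field is not identically zero, and $\varsigma(f)\geq n-1$.

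(ii) At the given point there are tangent vectors to the two factors whose classes satisfy $(u+v)^n\neq0$. So the lengths $a,b$ satisfy $a+b\geq n$. Since $\sigma=nd$, Theorem \ref{main} gives $a+b\leq n$. Hence $a+b=n$ and $u^av^b\neq0$. Restricting to curves as above, we are in the situation of \S\ref{sec:split} with $\rho=0$.

Proposition \ref{equation} gives $N'=a(n+2)/n=a+2a/n$. As $N'$ is an integer and $0<a<n$, this forces $a=b=n/2$ and $N'=N''=n/2+1$. The same proposition gives the form of the equation.
\end{proof}

\end{document}
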